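\documentclass[11pt]{amsart}

\usepackage[authoryear]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{Claim}{Claim}

\renewcommand{\d}{\, \mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
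\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Estimation by testing is not universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density estimation, Oracle inequality, Poisson processes, Robust estimation, T-estimator, Uniform convergence.}
\subjclass[2020]{62G05, 62G07, 62G35}

\begin{document}

\begin{abstract}
The oracle inequalities satisfied by $T$-estimators and $\rho$-estimators rest on one principle: a good approximation of the target wins its tests against all distant candidates. We show that this principle can fail completely on models where robust estimation is easy. We build a model of Poisson intensities on which an explicit estimator satisfies a Hellinger oracle inequality with remainder $1/n$ and tolerates adversarial outliers. Yet, whatever the candidates and whatever the tests based on sums over the observations, the risk bound given by the principle stays away from zero for all $n$. More generally, tests based on $U$-statistics of order $k+1$ can achieve the parametric rate where those of order $k$ do not even guarantee consistency, and one model defeats all orders at once. On compact models the gap can be arbitrarily large. The same results hold for densities. In particular, robust density estimation does not require any separating class of functions to obey a uniform law of large numbers.
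\end{abstract}
\maketitle

\section{Introduction}
Let $N_1,\dots,N_n$ be independent Poisson processes on $\TT=[0,+\infty)$. To the process $N_i$ is attached a deterministic covariate $x_i$ in some set $\XX$, and the intensity of $N_i$ with respect to the Lebesgue measure is an integrable function $s(\cdot,x_i)$. We wish to estimate $s$, and we measure the error by the distance $H$ given by
$$H^2(f,f')=\frac{1}{2n}\sum_{i=1}^n\int_{\TT}\left(\sqrt{f(t,x_i)}-\sqrt{f'(t,x_i)}\right)^2\d t.$$
A model is a set $V$ of intensities, which need not contain $s$. An estimator $\hat s$ is robust on $V$, with remainder $r_n$, if it satisfies the oracle inequality
\begin{equation}\label{eqoracle}
\E_s\left[H^2(s,\hat s)\right]\le C\left[H^2(s,V)+r_n\right]\quad\text{for all $s$,}
\end{equation}
where $C$ is a universal constant. \cite{Sart} proved such an inequality with a remainder governed by the metric dimension of $V$, and proposed his estimator as a theoretical benchmark.

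His proof follows the method of \cite{LeCam} and \cite{Birge83,Birge06}, which \cite{Birge07} had applied to a single Poisson process. One fixes a set of candidates, tests them against one another, and shows that a candidate close to $s$ is unlikely to lose against any distant one. The same principle underlies the procedures of \cite{Baraud11,Baraud21}, the $\rho$-estimators of \cite{BBS} and \cite{BB18}, and the Scheff\'e tournaments of \cite{DL}. The minimum distance estimators of \cite{Yatracos} and \cite{CL} rest on a closely related uniform law of large numbers. Tests also underlie the randomized estimators that \cite{BR} recently applied to Poisson processes with covariates.

How far does this method go? When the likelihood ratios are bounded, it gives the minimax rate under mild conditions, see \cite{Birge83} and \cite{YB}. In general the metric dimension is not the right quantity, and \citet[Section~1]{BBS} ask for a notion of dimension that characterizes the minimax risk. They present $\rho$-estimation as a step towards this goal and towards a universal estimator. Indeed, better tests and a better control of their fluctuations allow them to treat some models of infinite metric dimension. A similar question is Open Problem~1.5.1 of \cite{Diakonikolas}. One may therefore hope that, whenever (\ref{eqoracle}) can be achieved at all, it can be achieved through a sufficiently clever choice of candidates and tests.

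In this paper, we show that it cannot. We build a model $V$, made of indicator functions of sets of measure one, with the two following properties.
\begin{itemize}
\item An explicit estimator satisfies (\ref{eqoracle}) with $r_n=1/n$.
\item For all $n$ and all tests based on sums over the observed points, there exists $s\in V$ which, with probability arbitrarily close to one, loses against an element of $V$ whose support is almost disjoint from its own.
\end{itemize}
The terms of the sums are arbitrary. They may be unbounded, and may depend on the pair being tested, on the model and on $n$. Replacing $V$ by a net or adding penalties does not help. Nor does replacing sums by $U$-statistics of a fixed order: we prove that these orders form a strict hierarchy, and that a single model defeats all of them.

Several negative results of a different nature are known. \cite{LBD} rule out some characterizations of the learnable classes of distributions, by a scale-free dimension or by finitary conditions, but the learnable classes they build are learned by tests on finite nets. \cite{BBKL} give a class that can be estimated only in the absence of misspecification, and \cite{LBK} give a learnable class that cannot be estimated in the presence of adaptive outliers. In these two examples robust tests fail because robust estimation is impossible, whereas our estimator withstands both kinds of perturbation. Learning without uniform convergence is known in other settings, see \cite{SSSS} and \cite{DSS}. There, the class that fails to converge is prescribed by the loss. Here the statistician chooses the class, and all choices must be ruled out.

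Our construction divides $\TT$ into levels of masses $1/2,1/4,\dots$, and each level encodes the shape of the intensity on the preceding ones. The idea of letting a small part of a distribution describe the rest appears in \cite{DSS} and \cite{BBKL}. Repeating it at all scales gives robustness. The essential point is that the message is carried by \emph{pairs} of points, and is hidden from sums by a large nuisance parameter, much as in the problem of \cite{NS}. This nuisance parameter must itself be estimated, and it becomes part of the message of the next level.

The main theorem is stated in Section~2. Section~3 deals with compact models and with tests of arbitrary order. In Section~4, we draw consequences for classical estimators and for density estimation. The models and the estimator are described in Section~5, and the proofs are gathered in Section~6.

We end with some notation. We write $\P_s$ and $\E_s$ when the intensity is~$s$, and $H(s,V)=\inf_{f\in V}H(s,f)$. A function on $\TT$ is regarded as a function on $\TT\times\XX$ that does not depend on the covariate. We identify $N=\sum_{i=1}^nN_i$ with its finite set of points, and the data with the set $\bN$ of pairs $(t,i)$ such that $t$ is a point of $N_i$. For a finite set $A$, $|A|$ is its cardinality and $A^{(r)}$ is the set of $r$-tuples of distinct elements of $A$. We set $[m]=\{1,\dots,m\}$ and $\N^\star=\N\setminus\{0\}$, and $\triangle$ is the symmetric difference. The letter $C$ stands for a universal positive constant whose value may vary.

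\section{A general separation theorem}
We first specify the tests under consideration.

\begin{definition}\label{deforder}
A statistic has order $k$ if it can be written as
$$T(\bN)=h_0+\sum_{r=1}^k\ \sum_{(z_1,\dots,z_r)\in\bN^{(r)}}h_r(z_1,\dots,z_r),$$
where $h_0$ is a real number and the $h_r$ are arbitrary real-valued measurable functions. An event has order $k$ and size $B$ if it belongs to the algebra generated by $\{T_1>0\},\dots,\{T_B>0\}$ for some statistics $T_1,\dots,T_B$ of order~$k$.

A tournament $\Psi$ of order $k$ and size $B$ on a countable set $S$ of intensities designates a winner in each pair $\{f,f'\}\subset S$, in such a way that the event ``$f'$ beats $f$'' has order $k$ and size $B$.
\end{definition}
The statistics may change from one pair to another. The tests of \cite{Birge07} and \cite{Sart}, those of $\rho$-estimation and the Scheff\'e tests all have order one, with or without penalties. So do the tests that take a majority vote among several sums.

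Given a tournament, let
$$\gamma(f)=\sup\left\{H^2(f,f'),\ f'\in S,\ f'\text{ beats }f\right\},$$
with $\sup\emptyset=0$. Since each pair has a loser, $H^2(f,f')\le\max\{\gamma(f),\gamma(f')\}$. A minimizer $\tilde s$ of $\gamma$ thus satisfies $H^2(f,\tilde s)\le\gamma(f)$ for all $f\in S$, and
\begin{equation}\label{eqprinciple}
\E_s\left[H^2(s,\tilde s)\right]\le 2R_\Psi(s)\quad\text{where}\quad R_\Psi(s)=\inf_{f\in S}\left\{H^2(s,f)+\E_s[\gamma(f)]\right\}.
\end{equation}
This is the principle of estimation by testing. The theory of $T$-estimators bounds $\gamma(f)$ by a union bound. That of $\rho$-estimators uses instead the supremum of an empirical process, and this also yields a bound on $\gamma(f)$. The quantity $R_\Psi(s)$ is thus, up to a constant, the best guarantee that such arguments can give. We shall bound it from below by means of the following notion.

\begin{definition}\label{defresist}
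Let $n$ be given. A model $V$ resists tests of order $k$ and size~$B$, at distance $\Delta>0$ and with probability $1-\eps$, if it contains a finite set $W$ with the following property. For every tournament of order $k$ and size $B$ on~$W$, there exists $s\in W$ such that
$$\P_s\left[\text{some $s'\in W$ with $H^2(s,s')\ge\Delta$ beats $s$}\right]\ge1-\eps.$$
\end{definition}

\begin{lemme}\label{lemresist}
If this property holds with $\eps\le1/2$, then $\sup_{s\in V}R_\Psi(s)\ge\Delta/16$ for every tournament $\Psi$ of order $k$ and size $B$, on any countable set of intensities, included in $V$ or not.
\end{lemme}

All our models consist of indicator functions of subsets of $\TT$ of measure one. On such a model $H^2\le1$, with equality when the sets are disjoint. We can now state our main theorem.

\begin{thm}\label{thmmain}
For every $k\in\N^\star$, there exist a model $V_k$ and an estimator $\hat s$ with values in $V_k$ such that the following holds for all $n\ge1$ and all covariates.
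\begin{enumerate}[(i)]
\item For every intensity $s$ and every $\xi>0$,
$$\P_s\left[H^2(s,\hat s)>C\left(H^2(s,V_k)+\frac kn+\xi\right)\right]\le e^{-n\xi}.$$
In particular, (\ref{eqoracle}) holds with $r_n=k/n$.
\item For all $B\in\N^\star$ and $\eps\in(0,1/2]$, $V_k$ resists tests of order $k$ and size~$B$, at distance $1-\eps$ and with probability $1-\eps$. In particular, every tournament $\Psi$ of order $k$ satisfies
$$\sup_{s\in V_k}R_\Psi(s)\ge\frac1{16}.$$
\item There exists a tournament $\Psi$ of order $k+1$ and size one such that $\sup_{s\in V_k}R_\Psi(s)\le Ck/n$.
\end{enumerate}
\end{thm}

For $k=1$, the first point is the inequality that Theorem~2.1 of \cite{Sart} gives for a model of dimension one. The function $s$ is arbitrary there and may depend on the covariate. We shall also check that the minimax risk on $V_k$ is at least $1/(Cn)$, so that $\hat s$ is both robust and rate optimal. By the second point, no notion of dimension that bounds the risk through (\ref{eqprinciple}), with tests of order~$k$, can characterize the minimax risk. It cannot even distinguish the parametric rate from inconsistency. The third point shows that the order is exactly what is missing.

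No single test is difficult here. Two distant elements of $V_k$ are told apart, with an exponentially small error, by counting the points outside their supports. The obstruction is that the true intensity cannot win all its tests at the same time.

Let us be precise about the scope of (ii). It concerns the guarantee (\ref{eqprinciple}) and the event on which that guarantee relies. We do not claim a lower bound on the risk of every rule computed from the outcomes of a tournament. None can hold at this level of generality, because infinitely many unrestricted tests can encode the whole sample. Consequences for specific estimators are given in Section~4.

\section{Compact models and tests of arbitrary order}
The model $V_k$ is not compact. On a compact model, tests of order one on a finite net do provide a uniformly consistent estimator. Their guarantee may however tend to zero as slowly as we like.

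\begin{thm}\label{thmcompact}
Let $k\in\N^\star$, let $(B_n)$ be a sequence of positive integers and let $(a_n)$ be a sequence in $(0,1/2]$ that tends to $0$. There exists a model $V$, compact for $H$, that satisfies (i) and (iii) of Theorem~\ref{thmmain} and such that, for all~$n$, $V$ resists tests of order $k$ and size $B_n$, at distance $a_n$ and with probability $1-1/(2n)$. In particular, every tournament $\Psi$ of order $k$ and size $B_n$ satisfies
$$\sup_{s\in V}R_\Psi(s)\ge\frac{a_n}{16}.$$
\end{thm}

In view of Theorem~\ref{thmmain}(iii), one could still hope that every model on which robust estimation is possible can be handled by tests of some finite order. This is false too, even when the remainder is almost parametric.

\begin{thm}\label{thmallorders}
Let $(\kappa_n)$ be a non-decreasing sequence in $[1,+\infty)$ that tends to infinity. There exist a model $V$, an estimator $\hat s$ and positive numbers $(\Delta_k)_{k\ge1}$ with the following properties. For all $n$, $s$ and $\xi>0$,
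$$\P_s\left[H^2(s,\hat s)>C\left(H^2(s,V)+\frac{\kappa_n}n+\xi\right)\right]\le e^{-n\xi}.$$
For all $n,k,B\in\N^\star$ and $\eps\in(0,1/2]$, $V$ resists tests of order $k$ and size $B$, at distance $\Delta_k$ and with probability $1-\eps$.
\end{thm}

The entropy of the models of Theorem~\ref{thmcompact} grows very fast. We do not know whether a gap of a power of $n$ can occur when the entropy is polynomial.

\section{Consequences for classical procedures}
In this section, $V_1$ is the model of Theorem~\ref{thmmain} with $k=1$, and $\eps\in(0,1/2]$.

\subsection{Minimum distance estimators.}
Let $\cG$ be a class of measurable functions on $\TT$, each of them integrable against every element of $V_1$. For two measures $\nu$ and $\nu'$, set
$$d_{\cG}(\nu,\nu')=\sup_{g\in\cG}\left|\int g\d\nu-\int g\d\nu'\right|,$$
and identify an intensity with the corresponding measure. A minimum distance estimator minimizes $d_\cG(N/n,f)$ over the model. Its analysis needs two properties: $d_\cG$ must separate the distant elements of the model, and $d_\cG(N/n,s)$ must be small. On $V_1$, no class has both.

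\begin{cor}\label{corulln}
Suppose that $d_\cG(f,f')>2r>0$ for all $f,f'\in V_1$ such that $H^2(f,f')\ge1-\eps$. Then, for every $n$, there exists $s\in V_1$ such that
$$d_\cG(N/n,s)\ge r$$
on an event of $\P_s$-probability at least $1-\eps$.
\end{cor}
This applies to the sets of \cite{Yatracos} and to the ratio sets of \cite{CL}. It applies equally to any class designed especially for $V_1$, bounded or not, and to the unit ball of any reproducing kernel Hilbert space with a bounded measurable kernel.

\subsection{Maximum likelihood and $\rho$-estimators.}
Since all the elements of $V_1$ have the same mass, the criterion of \cite{BB18} can be written as
$$\Upsilon(f)=\sup_{f'\in V_1}\sum_{t\in N}\psi\left(\sqrt{f'(t)/f(t)}\right),$$
where $\psi$ is bounded and non-decreasing on $[0,+\infty]$, $\psi(1)=0$ and $0/0=1$.

\begin{cor}\label{cormle}
For every $n$, there exists $s\in V_1$ such that, with $\P_s$-probability at least $1-\eps$, some $s'\in V_1$ with $H^2(s,s')\ge1-\eps$ both maximizes the likelihood and minimizes $\Upsilon$ over $V_1$.
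\end{cor}

\subsection{Density estimation.}
The elements of our models are probability densities. When one observes i.i.d.\ variables $X_1,\dots,X_n$ with density $s$ on~$\TT$, the preceding definitions make sense with $N_i=\delta_{X_i}$, and $H$ is the usual Hellinger distance.

\begin{thm}\label{thmdensity}
Theorems~\ref{thmmain}, \ref{thmcompact} and~\ref{thmallorders} and Corollaries~\ref{corulln} and~\ref{cormle} also hold in density estimation. Moreover, the estimator associated with $V_1$ is a function $\hat s(Z)$ of a finite set $Z\subset\TT$ with the following property. For every density $s$ and every $\xi>0$, with probability at least $1-e^{-n\xi}$,
$$\|s-\hat s(Z)\|_1\le C\left[\inf_{f\in V_1}\|s-f\|_1+\frac{1+|Z\triangle N|}{n}+\xi\right]\quad\text{for all finite $Z\subset\TT$.}$$
\end{thm}
In the language of learning theory, $V_1$ is properly and agnostically learnable in total variation, with a constant approximation factor, from $O(1/\eps)$ observations. The learner even tolerates an adversary who edits the sample after seeing it. Nevertheless, no class of functions that separates $V_1$ is Glivenko--Cantelli uniformly over $V_1$. The equivalence between agnostic learnability and uniform convergence, which holds in binary classification, thus fails in density estimation even if one is free to choose the class of functions.

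\section{The models and the estimator}
\subsection{One level.}
Let $E$ be a finite set and $k,m\in\N^\star$. We denote by $\Phi_{k,m}(E)$ the set of functions from $E^m$ into $\{0,1\}$ of the form
$$\varphi=\beta\left(\1_{\{T_1>0\}},\dots,\1_{\{T_m>0\}}\right),$$
where $\beta$ is a Boolean function and each $T_l$ is a sum of real-valued functions that depend on at most $k$ coordinates.

The next proposition is the core of the paper. It encodes a message $\sigma$ by a set $A$. The message can be read from $k+1$ random elements of $A$, but sets that encode different messages can be coupled in such a way that statistics of order $k$ do not tell their samples apart, even if these statistics are chosen after seeing the sets.

\begin{prop}\label{proplevel}
Let $k\ge1$ and $m\ge2$ be integers, let $\delta\in(0,1)$ and let $\Sigma$ be a non-empty finite set. There exist a finite set $E$, an integer $M\ge1$, a colouring $c:E^{k+1}\to\Sigma$ and, for each $\sigma\in\Sigma$, a probability $\pi_\sigma$ on a family $\cA_\sigma$ of subsets of $E$ of cardinality $M$, such that the following holds.
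\begin{enumerate}[(a)]
\item For all $A\in\cA_\sigma$, the proportion of elements of $A^{k+1}$ whose colour is not $\sigma$ is at most $\delta$.
\item For all $p\le m$ and $\sigma^1,\dots,\sigma^p\in\Sigma$, distinct or not, there exist random sets $\bA=(A^1,\dots,A^p)$ and random elements $Y^1,\dots,Y^p$ of $E^m$ such that
\begin{itemize}
\item[(b1)] for each $a$, $A^a$ has law $\pi_{\sigma^a}$ and, given $A^a$, $Y^a$ is uniform on $(A^a)^m$;
\item[(b2)] with probability at least $1-1/m$, $|A^a\cap A^b|\le M/m$ for all $a\ne b$;
\item[(b3)] for every map $\bA\mapsto\varphi_\bA$ with values in $\Phi_{k,m}(E)$ and all $a,b$,
$$\left|\E\left[\varphi_\bA(Y^a)\right]-\E\left[\varphi_\bA(Y^b)\right]\right|\le1/m.$$
\end{itemize}
\end{enumerate}
\end{prop}

\subsection{The models.}\label{sectionmodels}
A model is specified by a non-empty set of labels $\cL\subset\N^\star$ and by integers $k_j\ge1$ and $m_{j,\ell}\ge2$, for $j\in\N^\star$ and $\ell\in\cL$. For $k\in\N^\star$, let
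\begin{equation}\label{eqdelta}
\theta_k=9^{-(k+1)}\quad\text{and}\quad\delta_k=\left(e^{-(k+1)}/2\right)^{1/\theta_k}.
\end{equation}
Fix $\ell\in\cL$ and set $\Sigma_{0,\ell}=\{\ell\}$. Once $\Sigma_{j-1,\ell}$ is defined, we apply Proposition~\ref{proplevel} to $k_j$, $m_{j,\ell}$, $\delta_{k_j}$ and $\Sigma_{j-1,\ell}$. This gives $E_{j,\ell}$, $M_{j,\ell}$, $c_{j,\ell}$ and families $\cA_\sigma$, and we set
$$\Sigma_{j,\ell}=\left\{(\sigma,A),\ \sigma\in\Sigma_{j-1,\ell},\ A\in\cA_\sigma\right\}.$$
The elements of $\Sigma_j=\bigcup_{\ell\in\cL}\Sigma_{j,\ell}$ are thus sequences $(\ell,A_1,\dots,A_j)$, which we call prefixes.

To each $j$, $\ell$ and $e\in E_{j,\ell}$ we assign an interval $I_{j,\ell,e}\subset\TT$ of length $2^{-j}/M_{j,\ell}$, all these intervals being disjoint. Level $j$ is the set $\TT_j=\bigcup_{\ell,e}I_{j,\ell,e}$. If $k_j+1$ points of $\TT_j$ lie in intervals with the same label $\ell$, their colour is the value of $c_{j,\ell}$ at the corresponding tuple of $E_{j,\ell}$. Otherwise, they have no colour.

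The model $V$ is the set of functions
$$f=\sum_{j\ge1}\sum_{e\in A_j}\1_{I_{j,\ell,e}}$$
such that $\sigma_j(f)=(\ell,A_1,\dots,A_j)$ belongs to $\Sigma_j$ for all $j\ge0$. Such a function determines its prefixes and has mass $2^{-j}$ on $\TT_j$. If $f,f'\in V$ have the same label $\ell$, then
\begin{equation}\label{eqdist}
H^2(f,f')=\frac12\|f-f'\|_1=\sum_{j\ge1}2^{-j}\left(1-\frac{|A_j\cap A'_j|}{M_{j,\ell}}\right).
\end{equation}
In particular,
\begin{equation}\label{eqprefix}
\sigma_j(f)=\sigma_j(f')\quad\text{implies}\quad H^2(f,f')\le2^{-j}.
\end{equation}
For each prefix $\sigma$, we fix once and for all an element $f_\sigma$ of $V$ with this prefix.

\begin{prop}\label{proplower}
Let $n,k,B\in\N^\star$, $\eps\in(0,1/2]$, $p=\lceil2/\eps\rceil$ and $m_\star=4npB$. Suppose that there exist $\ell\in\cL$ and $j_0\ge1$ such that
$$k_j\ge k\quad\text{and}\quad m_{j,\ell}\ge2^jm_\star\quad\text{for all $j\ge j_0$.}$$
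Then $V$ resists tests of order $k$ and size $B$, at distance $(1-\eps)2^{1-j_0}$ and with probability $1-\eps$.
\end{prop}

\subsection{The estimator.}
Let $Z$ be a finite subset of $\TT$ and $Z_j=Z\cap\TT_j$. We say that level $j$ supports $\sigma\in\Sigma_{j-1}$ if $Z_j$ is non-empty and contains a set $Z'$ such that $|Z'|\ge2|Z_j|/3$ and such that at most $(|Z_j|/8)^{k_j+1}$ elements of $(Z')^{(k_j+1)}$ fail to have colour $\sigma$. When level $j$ supports exactly one prefix, we denote it by $\hat\sigma_{j-1}$.

Let $\hat\jmath$ be the largest $j\ge0$ such that $\hat\sigma_0,\dots,\hat\sigma_j$ are all defined and each of them extends the preceding one. We set $\hat s(Z)=f_{\hat\sigma_{\hat\jmath}}$. If $\hat\sigma_0$ is not defined, $\hat s(Z)$ is a fixed element of $V$. Our estimator is $\hat s=\hat s(N)$. It uses neither $n$ nor the covariates.

\begin{prop}\label{propupper}
Let $\kappa\ge1$ be such that $k_j\le\kappa$ whenever $2^j\le n$. Let $s$ be any intensity, $f\in V$ and $\xi>0$. With $\P_s$-probability at least $1-e^{-n\xi}$,
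$$H^2(f,\hat s(Z))\le C\left[H^2(s,f)+\frac{\kappa+|Z\triangle N|}{n}+\xi\right]\quad\text{for all finite $Z\subset\TT$.}$$
\end{prop}
This bound does not depend on $\cL$ or on the $m_{j,\ell}$. We are therefore free to choose them as large as Proposition~\ref{proplower} requires.

\section{Proofs}
\subsection{Proof of Proposition~\ref{proplevel}.}
We may assume that $\Sigma=\Z/q\Z$ with $q\ge2$. Indeed, if $|\Sigma|=1$, we use the case $q=2$ and merge the two colours. Let $\nu_\sigma$ be the probability on $\Sigma$ defined by
$$\nu_\sigma(x)=(1-\delta/2)\1_{\{x=\sigma\}}+\delta/(2q).$$
The construction involves two integers $\tau\ge\max(m,k+1)$ and $M>\tau+k$. We shall first choose $\tau$ large, and then $M$ large. The notation $o(1)$ refers to $M\to+\infty$, the other parameters being fixed.

\subsubsection{The sets and the colouring.}
Let $U=[M]$. A table is a map from $U^{(k+1)}$ into $\Sigma$. A splitting of a table $F$ is a family of tables $Q=(Q_0,\dots,Q_k)$ such that $Q_0+\dots+Q_k=F$. For $u\in U$, let $Q_i^u$ be the restriction of $Q_i$ to the tuples $\bv=(v_0,\dots,v_k)$ such that $v_i=u$, and let
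$$e_Q(u)=\left(u,Q_0^u,\dots,Q_k^u\right)\quad\text{and}\quad A_Q=\left\{e_Q(u),\ u\in U\right\}.$$
This is additive secret sharing, with the shares distributed in the manner of key predistribution schemes \citep{Blom}. Let $E$ be the set of all the $e_Q(u)$, as $F$, $Q$ and $u$ vary.

Let $e_0,\dots,e_k\in E$ have first components $v_0,\dots,v_k$. If these are distinct, each $e_i$ specifies a value of the $i$th table at $\bv$, and $c(e_0,\dots,e_k)$ is the sum of these $k+1$ values. Otherwise, $c(e_0,\dots,e_k)=0$. Thus,
$$c\left(e_Q(v_0),\dots,e_Q(v_k)\right)=F(\bv)\quad\text{for all $\bv\in U^{(k+1)}$.}$$
We define $\cA_\sigma$ as the family of the sets $A_Q$ that satisfy (a).

Now draw a table $F$ with independent entries of law $\nu_\sigma$, then a uniform splitting $Q$ of $F$, and independently a uniform element $\bu$ of $U^{(m)}$. Let $\mathsf P_\sigma$ be the law of
\begin{equation}\label{eqreference}
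\left(A_Q,\left(e_Q(u_1),\dots,e_Q(u_m)\right)\right).
\end{equation}
The tuples of $U^{k+1}$ with a repeated coordinate have proportion $o(1)$. By the law of large numbers, $A_Q\in\cA_\sigma$ with probability $1-o(1)$. We define $\pi_\sigma$ as the law of $A_Q$ conditioned on this event. Sampling $m$ elements of $A_Q$ with or without replacement makes a difference of $o(1)$ in total variation. Consequently, $\mathsf P_\sigma$ is within $o(1)$, in total variation, of the law required by (b1) for the message $\sigma$.

\subsubsection{A random pattern.}
Let $G=[\tau]$ and let $\Gamma$ be a uniform random map from $G^{(k+1)}$ into $\Sigma$. For $g\in G^{(m)}$, set
$$\lambda_\sigma(g)=\prod_{(i_0,\dots,i_k)\in[m]^{(k+1)}}q\,\nu_\sigma\left(\Gamma(g_{i_0},\dots,g_{i_k})\right).$$
Then $\E[\lambda_\sigma(g)]=1$ and $0<\lambda_\sigma(g)\le\bar\lambda$, where $\bar\lambda=q^{m^{k+1}}$. We write $\langle\cdot\rangle$ for the average over $g\in G^{(m)}$ and we set
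$$D_\sigma=\max_{\varphi\in\Phi_{k,m}(G)}\left|\langle\varphi\lambda_\sigma\rangle-\langle\varphi\rangle\right|\quad\text{and}\quad d_\tau=\max_{\sigma\in\Sigma}\E[D_\sigma].$$

\begin{Claim}\label{claimpattern}
The number $d_\tau$ tends to $0$ when $\tau\to+\infty$.
\end{Claim}
\begin{proof}
We use three standard facts, see Chapters~2 and~4 of \cite{DL}.

First, the bounded differences inequality: if $X$ is a function of independent variables that changes by at most $c_i$ when the $i$th variable changes, then $\P[|X-\E X|\ge y]\le2\exp(-2y^2/\sum_ic_i^2)$. Fix $\varphi$. The variable $\langle\varphi\lambda_\sigma\rangle$ has mean $\langle\varphi\rangle$. An entry $\Gamma(\bv)$ affects $\lambda_\sigma(g)$ only if $g$ contains the $k+1$ coordinates of~$\bv$, and the proportion of such $g$ is at most $(m/\tau)^{k+1}$. Since $\Gamma$ has at most $\tau^{k+1}$ entries,
\begin{equation}\label{eqconc}
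\P\left[\left|\langle\varphi\lambda_\sigma\rangle-\langle\varphi\rangle\right|\ge y\right]\le2\exp\left(-\frac{2y^2\tau^{k+1}}{\bar\lambda^2m^{2k+2}}\right).
\end{equation}

Second, when $T$ ranges over a linear space of dimension $d$, the sets $\{T>0\}$ form a class of VC dimension at most $d$. Third, such a class has at most $(r+1)^d$ traces on a set of $r$ points. The sums of functions of at most $k$ coordinates on $G^m$ form a linear space of dimension at most $2^m\tau^k$. Hence,
$$\log|\Phi_{k,m}(G)|\le2^m\log2+m2^m\tau^k\log(\tau^m+1),$$
which is negligible compared with $\tau^{k+1}$. A union bound in (\ref{eqconc}) shows that $D_\sigma$ tends to $0$ in probability. The claim follows since $D_\sigma\le\bar\lambda$.
\end{proof}

The constant function $1$ belongs to $\Phi_{k,m}(G)$, so that $|\langle\lambda_\sigma\rangle-1|\le D_\sigma$. Thus, for all $\varphi\in\Phi_{k,m}(G)$,
\begin{equation}\label{eqnormalized}
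\left|\frac{\langle\varphi\lambda_\sigma\rangle}{\langle\lambda_\sigma\rangle}-\langle\varphi\rangle\right|\le\frac{\langle\varphi\lambda_\sigma\rangle}{\langle\lambda_\sigma\rangle}\left|1-\langle\lambda_\sigma\rangle\right|+D_\sigma\le2D_\sigma.
\end{equation}

\subsubsection{The coupling.}
Let $\sigma^1,\dots,\sigma^p\in\Sigma$. We plant the same pattern in $p$ tables. In each step below, we use fresh randomness.
\begin{enumerate}[1.]
\item Draw $\Gamma$. For each $a$, draw $g^a\in G^{(m)}$ with probability proportional to $\lambda_{\sigma^a}(g^a)$.
\item Draw a uniform injection $\iota$ from $G$ into $U$.
\item For each $a$, define a table $F^a$ by $F^a(\iota(v_0),\dots,\iota(v_k))=\Gamma(\bv)$ for $\bv\in G^{(k+1)}$, its other entries being independent with law $\nu_{\sigma^a}$.
\item Build splittings $Q^a$ of the $F^a$, independently for each $\bv\in U^{(k+1)}$, as follows. Let $I(\bv)=\{i,\ v_i\in\iota(G)\}$. If $I(\bv)=\{0,\dots,k\}$, then $F^a(\bv)$ does not depend on $a$, and we use for all $a$ the same uniform decomposition of this value as a sum of $k+1$ terms. Otherwise, we draw independent uniform values $Q_i^a(\bv)$, $i\in I(\bv)$, common to all $a$. We then complete them, independently for each $a$, uniformly among the decompositions of $F^a(\bv)$.
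\end{enumerate}
Given the outcome of the first three steps, each $Q^a$ is a uniform splitting of~$F^a$. Moreover, if $u\in\iota(G)$, then $e_{Q^a}(u)$ involves only values $Q^a_i(\bv)$ with $i\in I(\bv)$. The map $e=e_{Q^a}\circ\iota$ from $G$ into $E$ therefore does not depend on~$a$. We set
$$\tilde A^a=A_{Q^a},\qquad\tilde Y^a=\left(e(g^a_1),\dots,e(g^a_m)\right),\qquad\tilde\bA=(\tilde A^1,\dots,\tilde A^p).$$

\begin{Claim}\label{claimfool}
For every map $\bA\mapsto\varphi_\bA\in\Phi_{k,m}(E)$ and all $a,b$,
$$\left|\E\big[\varphi_{\tilde\bA}(\tilde Y^a)\big]-\E\big[\varphi_{\tilde\bA}(\tilde Y^b)\big]\right|\le4d_\tau.$$
\end{Claim}
\begin{proof}
Condition on $\Gamma,\iota,Q^1,\dots,Q^p$. This fixes $\tilde\bA$ and $e$, and the function $\varphi(g)=\varphi_{\tilde\bA}(e(g_1),\dots,e(g_m))$ belongs to $\Phi_{k,m}(G)$. Steps 2 to 4 do not use the~$g^a$. The conditional mean of $\varphi(g^a)$ is thus $\langle\varphi\lambda_{\sigma^a}\rangle/\langle\lambda_{\sigma^a}\rangle$, and (\ref{eqnormalized}) gives the result.
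\end{proof}

\begin{Claim}\label{claiminter}
With probability $1-o(1)$, $|\tilde A^a\cap\tilde A^b|=\tau$ for all $a\ne b$.
\end{Claim}
\begin{proof}
The cardinality of $\tilde A^a\cap\tilde A^b$ is the number of $u\in U$ such that $e_{Q^a}(u)=e_{Q^b}(u)$. This equality holds on $\iota(G)$. Condition on the first three steps and let $u\notin\iota(G)$. There are at least $M-\tau-k$ tuples $\bv$ such that $v_0=u$ and $I(\bv)=\emptyset$. Since $k\ge1$, the corresponding values $Q_0^a(\bv)$ and $Q_0^b(\bv)$ are all independent and uniform. The equality thus has probability at most $2^{-(M-\tau-k)}$. We conclude by a union bound over $u$, $a$ and $b$.
\end{proof}

\begin{Claim}\label{claimmarginal}
The total variation distance between the law of $(\tilde A^a,\tilde Y^a)$ and $\mathsf P_{\sigma^a}$ is at most $d_\tau/2+o(1)$.
\end{Claim}
\begin{proof}
We drop the index $a$ and set $\bu=(\iota(g_1),\dots,\iota(g_m))$. The pair $(\tilde A,\tilde Y)$ is obtained from $(F,\bu)$ by drawing a uniform splitting and applying (\ref{eqreference}). It is thus enough to compare the law of $(F,\bu)$ with the one under which $\bu$ is uniform and $F$ is an independent table with i.i.d.\ entries of law $\nu_\sigma$.

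The density of $(\Gamma,g)$ with respect to the uniform law is $\lambda_\sigma(g)/\langle\lambda_\sigma\rangle$. We replace it by the density $\lambda_\sigma(g)$, at a cost of $\E|\langle\lambda_\sigma\rangle-1|/2\le d_\tau/2$ in total variation. Now $g$ is uniform and, given $g$, the entries of $\Gamma$ are independent. They have law $\nu_\sigma$ on the tuples whose coordinates all appear in $g$, and they are uniform elsewhere.

It follows that $\bu$ is uniform on $U^{(m)}$. Condition on $\bu$ and let $U_0=\{u_1,\dots,u_m\}$. The set $K=\iota(G)\setminus U_0$ is a uniform subset of $U\setminus U_0$ of cardinality $\tau-m$. Let $\mathcal T_K$ be the set of tuples of $(U_0\cup K)^{(k+1)}$ with at least one coordinate in $K$. Given~$K$, the entries of $F$ are independent, uniform on $\mathcal T_K$, and of law $\nu_\sigma$ elsewhere. The density of $F$ with respect to the product law $\nu_\sigma^\otimes$ is therefore the average over $K$ of
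$$\Lambda_K=\prod_{\bv\in\mathcal T_K}\frac1{q\,\nu_\sigma(F(\bv))}\le(2/\delta)^{\tau^{k+1}}.$$
We use the classical second moment argument for planted structures. Let $K'$ be an independent copy of $K$. If $K\cap K'=\emptyset$, then $\mathcal T_K\cap\mathcal T_{K'}=\emptyset$ and $\int\Lambda_K\Lambda_{K'}\d\nu_\sigma^\otimes=1$. In all cases, this integral is at most $(2/\delta)^{\tau^{k+1}}$. Hence,
$$\int\left(\E_K[\Lambda_K]-1\right)^2\d\nu_\sigma^\otimes\le(2/\delta)^{\tau^{k+1}}\,\P\left[K\cap K'\ne\emptyset\right]\le(2/\delta)^{\tau^{k+1}}\frac{\tau^2}{M-m}.$$
The right-hand side is $o(1)$, and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\subsubsection{End of the proof.}
By Claim~\ref{claimmarginal}, the law of each $(\tilde A^a,\tilde Y^a)$ is within $d_\tau/2+o(1)$ of the law required by (b1). For each $a$, we draw $(A^a,Y^a)$ given $(\tilde A^a,\tilde Y^a)$ according to a maximal coupling of these two laws. Then (b1) holds exactly, and the new variables all coincide with the old ones except on an event of probability at most $md_\tau/2+o(1)$.

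By Claim~\ref{claiminter}, the event in (b2) fails with probability at most $md_\tau/2+o(1)$. By Claim~\ref{claimfool}, the left-hand side of (b3) is at most $(4+m)d_\tau+o(1)$. These bounds are uniform in $p$, $\sigma^1,\dots,\sigma^p$ and $\bA\mapsto\varphi_\bA$. Using Claim~\ref{claimpattern}, we choose $\tau$ such that $(4+m)d_\tau<1/m$, and then $M$ large enough. \qed

\subsection{Proof of Proposition~\ref{proplower}.}
We drop the index $\ell$ and set $J=j_0+m_\star$ and $\Delta=(1-\eps)2^{1-j_0}$. Note that
\begin{equation}\label{eqsums}
\sum_{j\ge j_0}\frac1{m_j}\le\frac1{m_\star}\quad\text{and}\quad2^{-J}\le\frac{2^{-j_0}}{m_\star}.
\end{equation}
Let $W=\{f_\sigma,\ \sigma\in\Sigma_{J,\ell}\}$. We shall build $p$ random elements of $W$, each with its own data.

\subsubsection{The intensities.}
Fix a prefix in $\Sigma_{j_0-1,\ell}$ and let $\sigma^1_{j_0-1},\dots,\sigma^p_{j_0-1}$ all be equal to it. For $j=j_0,\dots,J$, apply Proposition~\ref{proplevel}(b) to $\sigma^1_{j-1},\dots,\sigma^p_{j-1}$, which is possible since $p\le m_j$. This gives $\bA_j=(A^1_j,\dots,A^p_j)$ and $Y^1_j,\dots,Y^p_j$, and we set $\sigma_j^a=(\sigma^a_{j-1},A^a_j)$. We realize the draw at level $j$ as a function of $(\sigma^a_{j-1})_{a\le p}$ and of a random seed $\omega_j$, the seeds being independent. Let $s_a=f_{\sigma_J^a}$ and $\bs=(s_1,\dots,s_p)$.

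We say that $\bs$ is separated if $H^2(s_a,s_b)\ge\Delta$ for all $a\ne b$. By (b2), (\ref{eqdist}) and (\ref{eqsums}), with probability at least $1-1/m_\star$, we have for all $a\ne b$
$$H^2(s_a,s_b)\ge\left(1-\frac1{m_\star}\right)\left(2^{1-j_0}-2^{-J}\right)\ge\left(1-\frac2{m_\star}\right)2^{1-j_0}\ge\Delta.$$
Thus,
\begin{equation}\label{eqseparated}
\P\left[\bs\text{ is separated}\right]\ge1-1/m_\star.
\end{equation}

\subsubsection{The data.}
By (b1), the law of $(A_j^a,Y_j^a)$ given all the preceding levels depends only on $\sigma^a_{j-1}$. Multiplying these conditional laws, we see that, given $s_a$, the vectors $Y^a_{j_0},\dots,Y^a_J$ are independent and uniform on the sets $(A_j^a)^{m_j}$.

We introduce the following auxiliary variables, independent of one another and of the seeds, for $j,r\in\N^\star$:
\begin{itemize}
\item Poisson variables $L_j$ with mean $n2^{-j}$;
\item uniform variables $\zeta_{j,r}$ on $(0,1)$ and $i_{j,r}$ on $[n]$;
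\item for $j<j_0$, uniform elements $Y_{j,r}$ of the set $A_j$ of the common prefix.
\end{itemize}
We set $Y^a_{j,r}=Y_{j,r}$ for $j<j_0$. For $j_0\le j\le J$ and $r\le m_j$, $Y^a_{j,r}$ is the $r$th coordinate of $Y_j^a$. The remaining $Y^a_{j,r}$ are drawn last, independently and uniformly in the set that defines $s_a$ at level $j$.

For each $j$ and $r\le L_j$, we put a point at relative position $\zeta_{j,r}$ in the interval of level $j$ indexed by $Y^a_{j,r}$, and we give it to the process $i_{j,r}$. Let $\bN^a$ be the resulting data. Given $s_a$, the law of $\bN^a$ is $\P_{s_a}$.

The variables drawn last play no role on the event
$$\Omega=\left\{L_j\le m_j\text{ for }j_0\le j\le J\text{ and }L_j=0\text{ for }j>J\right\}.$$
By Markov's inequality and (\ref{eqsums}),
\begin{equation}\label{eqomega}
\P[\Omega^c]\le2n/m_\star.
\end{equation}

\begin{Claim}\label{claimhybrid}
For each possible value of $\bs$, let $\cE_\bs$ be an event of order $k$ and size $pB$. Then, for all $a$,
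$$\left|\P\left[\Omega,\ \bN^a\in\cE_\bs\right]-\P\left[\Omega,\ \bN^1\in\cE_\bs\right]\right|\le1/m_\star.$$
\end{Claim}
\begin{proof}
On $\Omega$, let $\bN^{a,j}$ be built like $\bN^a$ at the levels up to $j$, and like $\bN^1$ at the following levels. Then $\bN^{a,j_0-1}=\bN^1$ and $\bN^{a,J}=\bN^a$.

Fix $j\in\{j_0,\dots,J\}$. Condition on the auxiliary variables, with $\Omega$ holding and the $\zeta_{j',r}$ distinct, and on all the seeds except $\omega_j$. The levels before $j$ are then fixed, and the draw at level $j$ has the law given by Proposition~\ref{proplevel}(b). The draws at levels $j+1,\dots,J$, and hence $\bs$, are functions of $\bA_j$.

For $y\in E_j^{m_j}$, consider the data built like $\bN^a$ before level $j$, like $\bN^1$ after level $j$, and from $y_1,\dots,y_{L_j}$ at level $j$. Let $\varphi_{\bA_j}(y)$ indicate whether these data belong to $\cE_\bs$. For a fixed value of $\bA_j$, each point depends on at most one coordinate of $y$. A statistic of order $k$ is thus a sum of functions of at most $k$ coordinates of $y$. Since $k\le k_j$ and $pB\le m_j$, we have $\varphi_{\bA_j}\in\Phi_{k_j,m_j}(E_j)$. Moreover,
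$$\1_{\{\bN^{a,j}\in\cE_\bs\}}=\varphi_{\bA_j}(Y^a_j)\quad\text{and}\quad\1_{\{\bN^{a,j-1}\in\cE_\bs\}}=\varphi_{\bA_j}(Y^1_j).$$
By (b3), the conditional probabilities of these two events differ by at most $1/m_j$. It remains to integrate, sum over $j$ and use (\ref{eqsums}).
\end{proof}

\subsubsection{End of the proof.}
Consider a tournament of order $k$ and size $B$ on $W$. If $\bs$ is separated, let $\cE^a_\bs$ be the event that $s_a$ beats $s_b$ for all $b\ne a$. Otherwise, let $\cE^a_\bs=\emptyset$. These events have order $k$ and size $pB$, and $\cE_\bs^1,\dots,\cE_\bs^p$ are disjoint. There exists thus $a$ such that $\P[\bN^1\in\cE^a_\bs]\le1/p$. For this $a$, Claim~\ref{claimhybrid}, (\ref{eqseparated}) and (\ref{eqomega}) give
$$\P\left[\bs\text{ is separated and }\bN^a\notin\cE^a_\bs\right]\ge1-\frac1p-\frac{2n+2}{m_\star}\ge1-\frac2p\ge1-\eps.$$
On this event, $s_a$ is beaten, on the data $\bN^a$, by some $s'\in W$ such that $H^2(s_a,s')\ge\Delta$. Since $\bN^a$ has law $\P_{s_a}$ given $s_a$, at least one value $s$ of $s_a$ satisfies the inequality of Definition~\ref{defresist}. \qed

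\subsection{Proof of Proposition~\ref{propupper}.}\label{sectionproofupper}
The process $N$ is Poisson with intensity $n\bar s$, where $\bar s=n^{-1}\sum_{i=1}^ns(\cdot,x_i)$. By convexity of $(x,y)\mapsto(\sqrt x-\sqrt y)^2$,
$$\big\|\sqrt{\bar s}-\sqrt f\big\|_2^2\le2H^2(s,f).$$
Let
\begin{equation}\label{eqr}
r=\max\left\{10^6H^2(s,f),\ 3000\kappa/n,\ 2000\xi\right\}.
\end{equation}
If $r>1/2$ there is nothing to prove, since $H^2\le1$ on $V$. Otherwise, let $J\ge1$ be the largest integer such that $2^{-J}\ge r$.

\subsubsection{A good event at each level.}
Fix $j\le J$, and write $w=2^{-j}$, $k=k_j$ and $L=|N\cap\TT_j|$. As $2^j\le n$, we have $k\le\kappa$.

In $\mathbb L^2(\TT_j)$, the function $\sqrt f$ has norm $\sqrt w$ and is within $10^{-3}\sqrt{2w}$ of $\sqrt{\bar s}$. This has two consequences. First, $\int_{\TT_j}\bar s\ge w/2$. The Chernoff bound $\P[L\le\E L/2]\le e^{-\E L/8}$ then gives
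$$\P\left[L<nw/4\right]\le e^{-nw/16}.$$
Second, after normalization in $\mathbb L^2(\TT_j)$, the two functions are within $2\sqrt2\cdot10^{-3}\le1/200$ of each other. The probabilities on $\TT_j$ with densities proportional to $\bar s$ and to $f$ are thus within $1/200$ in total variation.

Given $L$, the points of $N\cap\TT_j$ are i.i.d. Enlarging the probability space, we couple them with i.i.d.\ points $t_1^\star,\dots,t_L^\star$ of density $f\1_{\TT_j}/w$, in such a way that each point differs from its partner with probability at most $1/200$, independently of the others. By Hoeffding's inequality, the conditional probability that more than $L/20$ points differ is at most $e^{-L/250}$.

Let $\Theta$ be the proportion of tuples $(i_0,\dots,i_k)\in[L]^{(k+1)}$ such that $(t^\star_{i_0},\dots,t^\star_{i_k})$ fails to have colour $\sigma_{j-1}(f)$. By Proposition~\ref{proplevel}(a), each tuple fails with probability at most $\delta_k$. Suppose that $L\ge k+1$ and let $b=\lfloor L/(k+1)\rfloor$. As in Section~5 of \cite{Hoeffding}, $\Theta$ is the average, over the permutations of $[L]$, of the means of the $b$ independent indicators given by consecutive blocks of length $k+1$. By Jensen's inequality, $\E[e^{xb\Theta}\mid L]\le(1+\delta_ke^x)^b$ for all $x>0$. Taking $e^x=1/\delta_k$ and using (\ref{eqdelta}),
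$$\P\left[\Theta\ge\theta_k\mid L\right]\le\big(2\delta_k^{\theta_k}\big)^b=e^{-(k+1)b}\le e^{-L/2}.$$

Let $\Omega_j$ be the event on which $L\ge nw/4$, at most $L/20$ points differ from their partners, and $\Theta<\theta_k$. Note that $nw/4\ge750\kappa\ge12(k+1)$. We have shown that
$$\P[\Omega_j^c]\le e^{-nw/16}+e^{-nw/1000}+e^{-nw/8}\le3\exp\left(-n2^{-j}/1000\right).$$
The number $y=n2^{-J}/1000$ is at least $\max(3,2n\xi)$. Hence,
\begin{equation}\label{eqgood}
\sum_{j=1}^J\P[\Omega_j^c]\le\frac{3e^{-y}}{1-e^{-y}}\le e^{-y/2}\le e^{-n\xi}.
\end{equation}

\subsubsection{Reading the message.}
\begin{Claim}\label{claimdecode}
On $\Omega_j$, if $|Z\triangle N|\le n2^{-j}/80$, then $\sigma_{j-1}(f)$ is the only prefix supported by level $j$.
\end{Claim}
\begin{proof}
We have $|Z\triangle N|\le L/20$, so that $L'=|Z_j|$ lies between $0.95L$ and $1.05L$. Let $Z'$ be the set of points of $N\cap Z_j$ that coincide with their partners. Then $|Z'|\ge0.9L\ge2L'/3$. The number of elements of $(Z')^{(k+1)}$ that fail to have colour $\sigma_{j-1}(f)$ is at most $(L/9)^{k+1}\le(L'/8)^{k+1}$. This prefix is thus supported.

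Suppose that two distinct prefixes are supported, by sets $Z'$ and $Z''$. Then $|Z'\cap Z''|\ge L'/3$. Since $L'\ge11(k+1)$, the cardinality of $(Z'\cap Z'')^{(k+1)}$ is at least
$$(L'/3-k)^{k+1}\ge(L'/5)^{k+1}>2(L'/8)^{k+1}.$$
Each of these tuples fails to have at least one of the two colours, which is a contradiction.
\end{proof}

We work on $\bigcap_{j\le J}\Omega_j$, whose probability is at least $1-e^{-n\xi}$ by (\ref{eqgood}). Let $Z$ be a finite set and $r'=\max\{r,80|Z\triangle N|/n\}$. It is enough to show that $H^2(f,\hat s(Z))\le4r'$. This is clear if $r'>1/2$. Otherwise, let $J'\in[J]$ be the largest integer such that $2^{-J'}\ge r'$. By Claim~\ref{claimdecode}, $\hat\sigma_{j-1}=\sigma_{j-1}(f)$ for all $j\le J'$. The function $\hat s(Z)$ thus has prefix $\sigma_{J'-1}(f)$, and (\ref{eqprefix}) gives $H^2(f,\hat s(Z))\le2^{1-J'}\le4r'$. \qed

\subsection{Proof of Lemma~\ref{lemresist}.}
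Suppose that $R_\Psi(s)<\Delta/16$ for all $s\in W$, and choose $f^s\in S$ such that $H^2(s,f^s)+\E_s[\gamma(f^s)]<\Delta/16$. If $s,s'\in W$ satisfy $H^2(s,s')\ge\Delta$, then $H^2(f^s,f^{s'})>\Delta/4$ by the triangle inequality. In that case, we declare that $s'$ beats $s$ when $f^{s'}$ beats $f^s$. For the other pairs, we fix the winner in advance. This is a tournament of order $k$ and size $B$ on $W$. The element $s$ given by Definition~\ref{defresist} then satisfies $\E_s[\gamma(f^s)]\ge(1-\eps)\Delta/4\ge\Delta/8$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thmmain}.}
Let $V_k$ be the model of Section~\ref{sectionmodels} with $\cL=\N^\star$, $k_j=k$ and $m_{j,\ell}=2^j\ell$.

For (i), we apply Proposition~\ref{propupper} with $\kappa=k$, $Z=N$ and $f\in V_k$ such that $H^2(s,f)\le H^2(s,V_k)+1/n$. We then use $H^2(s,\hat s)\le2H^2(s,f)+2H^2(f,\hat s)$. Inequality (\ref{eqoracle}) follows by integration.

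For (ii), we apply Proposition~\ref{proplower} with $j_0=1$ and $\ell=m_\star$. Lemma~\ref{lemresist} gives $\sup_{s\in V_k}R_\Psi(s)\ge(1-\eps)/16$, and we let $\eps$ tend to $0$.

For (iii), let $S$ be the countable set of all the $f_\sigma$. Given $f\ne f'$ in $S$, let $j(f,f')$ be the smallest $j\ge1$ such that $\sigma_{j-1}(f)\ne\sigma_{j-1}(f')$. For this $j$, we count the elements of $(N\cap\TT_j)^{(k+1)}$ with colour $\sigma_{j-1}(f)$ and those with colour $\sigma_{j-1}(f')$. The larger count designates the winner, and ties are broken by a fixed order on $S$. This tournament has order $k+1$ and size one.

Let $s\in V_k$ and $\xi>0$. We use the events $\Omega_j$ of Section~\ref{sectionproofupper} with $f=s$, in which case every point coincides with its partner, and $r=\max\{3000k/n,2000\xi\}$. Let $f_0=f_{\sigma_n(s)}$, so that $H^2(s,f_0)\le2^{-n}$. Suppose that $r\le1/2$, and note that $J\le n$. On $\bigcap_{j\le J}\Omega_j$, at each level $j\le J$, a strict majority of the tuples have colour $\sigma_{j-1}(f_0)$. Any $f'$ that beats $f_0$ thus satisfies $j(f_0,f')>J$, and $H^2(f_0,f')\le2^{1-J}\le4r$ by (\ref{eqprefix}). Hence $\P_s[\gamma(f_0)>4r]\le e^{-n\xi}$, and this is also true if $r>1/2$. By integration, $R_\Psi(s)\le Ck/n$.

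Finally, we check the lower bound on the minimax risk announced after the theorem. Let $j$ be such that $2^{j-1}\le n<2^j$. By (b2), applied to two equal messages, and by (\ref{eqdist}), there exist $f,f'\in V_k$ such that $2^{-j-1}\le H^2(f,f')\le2^{1-j}$. Then $H^2(f,f')\ge1/(4n)$, while the Hellinger affinity between $\P_f$ and $\P_{f'}$ is $\exp(-nH^2(f,f'))\ge e^{-2}$. Le Cam's two-point argument gives the bound. \qed

\subsection{Proofs of Theorems~\ref{thmcompact} and~\ref{thmallorders}.}
\begin{proof}[Proof of Theorem~\ref{thmcompact}]
Let $j(n)=\lfloor\log_2(1/a_n)\rfloor$. This sequence of positive integers tends to infinity. We may thus take $\cL=\{1\}$, $k_j=k$ and
$$m_{j,1}=2^j\max\left(\{1\}\cup\left\{16n^2B_n,\ j(n)\le j\right\}\right).$$
Each $\Sigma_j$ is finite, so that $V$ is compact by (\ref{eqprefix}) and a diagonal extraction. The proofs of (i) and (iii) above do not depend on $\cL$ or on the $m_{j,\ell}$. We apply Proposition~\ref{proplower} with $\eps=1/(2n)$ and $j_0=j(n)$, in which case $m_\star=16n^2B_n$. The distance we get is $(1-\eps)2^{1-j(n)}\ge2^{-j(n)}\ge a_n$. Lemma~\ref{lemresist} gives the last assertion.
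\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmallorders}]
Take $\cL=\N^\star$, $k_j=\lfloor\kappa_{2^j}\rfloor$ and $m_{j,\ell}=2^j\ell$. Proposition~\ref{propupper} applies with $\kappa=\kappa_n$ and gives the oracle inequality. Given $k$, let $j_0$ be the smallest $j$ such that $k_j\ge k$. Proposition~\ref{proplower}, with $\ell=m_\star$, gives the second assertion with $\Delta_k=2^{-j_0}$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{corulln} and~\ref{cormle}.}
Let $W\subset V_1$ be the finite set provided by Theorem~\ref{thmmain}(ii) with $k=B=1$.

\begin{proof}[Proof of Corollary~\ref{corulln}]
For each pair $\{f,f'\}\subset W$ with $H^2(f,f')\ge1-\eps$, choose $g\in\cG$ such that $|\int gf-\int gf'|>2r$. The winner is the function whose integral against $g$ is closer to $n^{-1}\sum_{t\in N}g(t)$. Ties, and the other pairs, are settled by a fixed order. This tournament has order one and size one. If $s$ is beaten by some $s'$ with $H^2(s,s')\ge1-\eps$, then $|n^{-1}\sum_{t\in N}g(t)-\int gs|\ge r$ for the corresponding $g$. The result follows from Definition~\ref{defresist}.
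\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormle}]
Let the winner of each pair be the function $f$ for which $\sum_{t\in N}f(t)$ is larger, ties being broken by a fixed order. Under $\P_s$, the function $s$ equals one at all points of $N$, and so does any $s'$ that beats it. On $V_1$, the likelihood is proportional to $\prod_{t\in N}f(t)$, which is thus maximal at $s'$. Moreover, $f'(t)/s'(t)\le1$ for all $t\in N$ and $f'\in V_1$, so that $\Upsilon(s')=0$. Since $\Upsilon\ge0$, $s'$ minimizes $\Upsilon$. We conclude again by Definition~\ref{defresist}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmdensity}.}
The proofs of the results concerned use the Poisson assumption in two places only.

In the proof of Proposition~\ref{propupper}, the number $L$ is now binomial with mean $n\int_{\TT_j}s$. It satisfies the same Chernoff bound and, given $L$, the points of $\TT_j$ are still i.i.d.\ with density proportional to $s$.

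In the proof of Proposition~\ref{proplower}, we change the auxiliary variables $L_j$ and~$i_{j,r}$. Each $i\in[n]$ independently chooses level $j$ with probability $2^{-j}$. We let $L_j$ be the number of indices that choose level $j$, and $i_{j,1}<\dots<i_{j,L_j}$ be these indices. Given $s_a$, $\bN^a$ is then an i.i.d.\ sample with density $s_a$. Since $\E[L_j]=n2^{-j}$, (\ref{eqomega}) still holds. Claim~\ref{claimhybrid} is proved conditionally on the auxiliary variables and is unaffected.

It remains to prove the last inequality. For all $f\in V_1$, we have $H^2(s,f)\le\|s-f\|_1/2$ and $\|f-\hat s(Z)\|_1=2H^2(f,\hat s(Z))$. We choose $f$ within $1/n$ of the infimum, apply Proposition~\ref{propupper} with $\kappa=1$ and use the triangle inequality. \qed

\end{document}
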